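\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\oM}{{}^{\circledcirc}\mathfrak{M}^{\mathrm{Zzz}\ldots}_{g,K}}
\newcommand{\oS}{{}^{\circledcirc}\mathfrak{S}^{\mathrm{Zzz}\ldots}_{g,K}}
\newcommand{\oT}{{}^{\circledcirc}T^{\vee\,\mathrm{Zzz}\ldots}_{g,K}}

\begin{document}

\title[Projective coordinates and dormant indigenous bundles]{Projective coordinates and the symplectic structure on the space of dormant indigenous bundles}
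\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of odd characteristic, the cotangent bundle of the moduli stack of ordinary dormant curves is canonically isomorphic to the stack of such curves with a further indigenous bundle. Y. Wakabayashi proved that this isomorphism is symplectic, by passing to characteristic zero and using theorems of complex Teichm\"uller theory. We give a short algebraic proof. A dormant curve is covered by two charts carrying projective coordinates, and in these coordinates the two symplectic forms are given by the same sum of residues.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
This paper compares two $2$-forms attached to indigenous bundles in positive characteristic. An indigenous bundle, in the sense of R. C. Gunning \cite{Gu}, is a flat $\PGL_2$-torsor on a curve with a Borel reduction that is nowhere horizontal. Two indigenous bundles on a curve of genus $g>1$ differ by a quadratic differential, that is, by a cotangent vector to the moduli space of curves. A choice of one indigenous bundle on each curve therefore identifies their moduli space with a cotangent bundle. The moduli space carries a $2$-form defined by the cup product, and the cotangent bundle carries the differential of the Liouville form. One asks whether the two agree.

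\subsection{}
Over $\mathbb{C}$ the cup product form is Goldman's \cite{Go}. S. Kawai \cite{Kaw} showed that the two forms agree, up to a constant, when the choice is made by Bers uniformization. P. Ar\'es-Gastesi and I. Biswas \cite{AB} treated the Earle and Schottky uniformizations. Further proofs of Kawai's theorem are due to B. Loustau \cite{Lo} and, by a direct analytic computation, to L. Takhtajan \cite{Ta}.

\subsection{}
In characteristic $p>2$, the preferred indigenous bundles are the \emph{dormant} ones, whose $p$-curvature is zero; their moduli were studied by S. Mochizuki \cite{M2}. The analogue of Kawai's theorem for them is due to Y. Wakabayashi \cite{W1}, who later obtained a $p$-adic counterpart for ordinary nilpotent bundles \cite{W2}.

The proof in \cite{W1} compares the two forms along the zero section, using Mochizuki's description of the tangent spaces to the dormant locus. It then moves away from the zero section by a translation formula. That formula is reduced, through $\mathbb{Z}[\frac12]$, to a statement on Teichm\"uller space, which is deduced from theorems of Loustau \cite{Lo} and C. McMullen \cite{Mc}. Our aim is to replace all of these steps by one calculation in characteristic $p$.

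\subsection{}
Fix an integer $g>1$ and a field $K$ of characteristic $p>2$. Let $\oT$ be the cotangent bundle of the stack of ordinary dormant curves of genus $g$ over $K$, with its canonical form $\omega^\can_\circledcirc$. Let $\oS$ be the stack of such curves with a further indigenous bundle, with its cup product form $\omega^\PGL_\circledcirc$. We prove the main theorem of \cite{W1}, with the same hypotheses.

\begin{intthm}[= Theorem \ref{main}]
The isomorphism $\Psi_{g,K}\colon \oT\to\oS$, which adds a quadratic differential to the dormant indigenous bundle, satisfies
\[
\Psi_{g,K}^*(\omega^\PGL_\circledcirc)=\omega^\can_\circledcirc .
\]
\end{intthm}

The proof runs as follows. In two coordinate charts $x_0,x_1$, an indigenous bundle is given by operators $\partial_{x_i}^2+q_i$, and a quadratic differential by expressions $A_i\,dx_i^2$. The cup product form is an explicit sum of residues in $(q_0,q_1)$. The differential of the Liouville form is the \emph{same} sum in $(A_0,A_1)$. For a dormant bundle one can choose the charts so that $q_0=q_1=0$, and its translate by $A$ then has $q_i=A_i$.

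Beyond the definitions of the objects in the statement, we use only residues, Serre duality and Cartier descent. In particular, the closedness and nondegeneracy of $\omega^\PGL_\circledcirc$ are consequences of the proof.

Several ingredients have precedents. Charts with $q=0$ are those of the Frobenius-projective structures of Y. Hoshi \cite{Ho}. The description of deformations by cocycles is taken from \cite{W1}, whose last step also exploits the orthogonality of upper triangular and strictly upper triangular matrices. Over $\mathbb{C}$, Biswas \cite{Bi} expressed the cup product form as a residue on a cover by two open sets, in a shape close to Proposition \ref{cup}. Lemma \ref{diff} is the familiar horizontality of the trace for the Gauss--Manin connection, written in the manner of \cite{KO}. A cohomological calculation of the differential of a Liouville form appears, for Higgs bundles, in \cite{BR}. What is added here is the observation that the two forms have identical expressions in projective coordinates.

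\section{Preliminaries}

We begin by fixing notation and showing that one may differentiate under the trace map.

\subsection{Ground fields}\label{fields}
Let $T$ be an integral smooth $K$-scheme with \'etale coordinates $t_1,\dots,t_n$. Throughout, $k$ denotes a separable closure of the function field of such a scheme. The $\partial/\partial t_j$ extend uniquely to commuting $K$-derivations of $k$. Since $\bigwedge^2\Omega_{T/K}$ is free, a $2$-form on $T$ is determined by its values in $k$ on pairs of these derivations.

All our calculations take place on a smooth, proper, geometrically connected curve $X$ of genus $g$ over $k$. We write $\Omega=\Omega_{X/k}$, and $d$ on $X$ is the differential relative to $k$. Vector fields on $X$ are also relative to $k$.

\subsection{Atlases and the trace map}
A \emph{chart} $(U,x)$ is a nonempty affine open $U\subset X$ with a function $x$ such that $dx$ generates $\Omega|_U$. An \emph{atlas} is a pair of charts $(U_0,x_0)$, $(U_1,x_1)$ covering $X$. Put $W=U_0\cap U_1$. For $\eta\in\Omega(W)$, let
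\[
\int\eta\ \in k
\]
be the sum of the residues of $\eta$ at the geometric points of $X\setminus U_0$. This map kills exact forms, and it induces the trace isomorphism
\[
H^1(X,\Omega)=\Omega(W)\big/\bigl(\Omega(U_0)+\Omega(U_1)\bigr)\xrightarrow{\ \sim\ }k .
\]

\subsection{Differentiation along the base}\label{lifts}
Let $\partial$ be a $K$-derivation of $k$. As $x_i\colon U_i\to\mathbb{A}^1_k$ is \'etale, $\partial$ has a unique extension to a derivation $D_i$ of $\mcO_{U_i}$ with
\[
D_i(x_i)=0 .
\]
The difference
\[
\theta=D_1-D_0
\]
is a vector field on $W$. It represents the Kodaira--Spencer class of $\partial$. Objects attached to a second derivation $\partial'$ will carry a prime; a prime never denotes a derivative.

\begin{lemma}\label{diff}
For $h\in\mcO(W)$ and $i=0,1$ we have $\partial\int h\,dx_i=\int D_i(h)\,dx_i$.
\end{lemma}

\begin{proof}
Choose a $k$-point $P\in W$ and a rational function $u$ which has a simple zero at $P$ and is a unit at each point of $X\setminus W$. Remove $P$ from $U_0$, and remove the other zeros and poles of $u$ from $U_1$. This changes neither side of the assertion. Now $u\in\mcO(W)^\times$ and $\int du/u=1$.

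Define $L_i(h\,dx_i)=D_i(h)\,dx_i$. Since $D_i$ commutes with $\partial/\partial x_i$, we have $L_i(h\,dy)=D_i(h)\,dy+h\,d(D_iy)$ for all $h,y\in\mcO(W)$. Hence
\[
(L_1-L_0)(h\,dy)=\theta(h)\,dy+h\,d(\theta y)=d\bigl(h\,\theta(y)\bigr),
\]
so that $I(\eta)=\int L_i\eta-\partial\int\eta$ does not depend on $i$. The map $I$ is $k$-linear by the Leibniz rule. It vanishes on $\Omega(U_i)$, which $L_i$ preserves. It vanishes on $du/u$, because $L_0(du/u)=d(D_0u/u)$ and $\partial(1)=0$. These forms span $\Omega(W)$ over $k$, so $I=0$.
\end{proof}

\subsection{The Liouville form}
Let $\mfM_{g,K}$ be the moduli stack of curves of genus $g$ over $K$. By the Kodaira--Spencer isomorphism and Serre duality, its cotangent bundle classifies pairs $(X,A)$ with $A\in H^0(X,\Omega^{\otimes2})$. The pull-back of the Liouville form by the $k$-point $(X,A)$ is thus the element $\lambda_A\in\Omega_{k/K}$ given by
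\begin{equation}\label{liouville}
\lambda_A(\partial)=\int\langle\theta,A\rangle .
\end{equation}
Here $\langle\,,\rangle$ is contraction. If $A=A_i\,dx_i^2$ on $U_i$, then
\begin{equation}\label{contract}
\langle\xi,A\rangle=A_0\,\xi(x_0)\,dx_0=A_1\,\xi(x_1)\,dx_1
\end{equation}
for every vector field $\xi$ on $W$. The canonical symplectic form is the exterior derivative of the Liouville form.

\section{Indigenous Bundles}

This section records the definitions that enter the statement of Theorem A. They are those of \cite[Chap.\,I]{M1} and \cite[\S2]{W1}, written in local frames.

\subsection{}\label{indig}
Let $G=\PGL_2$, and let $B$ be its upper triangular subgroup. As $2$ is invertible, we identify the Lie algebra of $G$ with $\mathfrak{sl}_2$. Put
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Consider a $B$-torsor $\mcP_B$ on $X$ and a connection $\nabla$ on the induced $G$-torsor $\mcP_G$. A \emph{frame} is a local trivialization of $\mcP_B$. In a frame, $\nabla=d+M$ for an $\mathfrak{sl}_2$-valued $1$-form $M$.

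\begin{defi}
The pair $\mcP=(\mcP_B,\nabla)$ is an \emph{indigenous bundle} if the lower left entry of $M$ vanishes nowhere, in every frame. A frame over a chart $(U,x)$ is \emph{normal, with potential $q\in\mcO(U)$}, if in this frame
\[
\nabla=d+(f-qe)\,dx .
\]
\end{defi}

The scalar operator corresponding to this connection is $\partial_x^2+q$.

The connection identifies the tangent sheaf of $X$ with $\ad(\mcP_G)/\ad(\mcP_B)$. Dually, the form $\tr(ab)$ identifies $\Omega$ with the strictly upper triangular part of $\ad(\mcP_B)$. In a normal frame these identifications are $\partial_x\mapsto f$ and $dx\mapsto e$. A quadratic differential $A$ may thus be read as an $\ad(\mcP_G)$-valued $1$-form, and one sets $\mcP+A=(\mcP_B,\nabla-A)$. The sign makes this the usual addition of $A$ to the scalar operator, as in \cite[\S2.8]{W1}:
\begin{equation}\label{translate}
\parbox{0.82\textwidth}{if $A=A_x\,dx^2$, a normal frame for $\mcP$ with potential $q$ is a normal frame for $\mcP+A$ with potential $q+A_x$.}
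\end{equation}
Under this action, the stack $\mfS_{g,K}$ of curves with an indigenous bundle is a torsor under the cotangent bundle of $\mfM_{g,K}$ \cite[Chap.\,I, Corollary 2.9]{M1}.

\subsection{}\label{cocycle}
A tangent vector to $\mfS_{g,K}$ at $(X,\mcP)$ is a deformation of $(X,\mcP_B,\nabla)$ over $k[\epsilon]/(\epsilon^2)$. Its class in the first de Rham cohomology of $\ad(\mcP_G)$ is defined as follows (cf.\ \cite[\S\S2.4, 2.9, 2.10]{W1}).

Trivialize the deformation of $(X,\mcP_B)$ over each $U_i$. The deformed connection becomes $\nabla+\epsilon b_i$, where $b_i$ is an $\ad(\mcP_G)$-valued $1$-form on $U_i$. Over $W$, one passes from the trivialization on $U_0$ to that on $U_1$ by an operator $1+\epsilon\widetilde\theta$. Here $\widetilde\theta$ is an infinitesimal automorphism of $\mcP_B$ lying over a vector field $\theta$. In any frame it has the form
\[
\widetilde\theta=\theta+\beta,\qquad \beta\ \text{upper triangular}.
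\]
Then $a=\nabla_\theta-\widetilde\theta$ is a section of $\ad(\mcP_G)$ over $W$, and $b_1-b_0=[\widetilde\theta,\nabla]=\nabla a$. The class of the deformation is that of the \v{C}ech--de Rham cocycle $(a;b_0,b_1)$.

\section{Dormant Indigenous Bundles}

We now bring in the $p$-curvature. Its only role in the proof is to supply good charts.

\subsection{}
An indigenous bundle is \emph{dormant} if its connection has zero $p$-curvature. A curve together with such a bundle is a \emph{dormant curve}. The \emph{ordinary} dormant curves form the open substack $\oM$ on which the stack of dormant curves is \'etale over $\mfM_{g,K}$ \cite[Chap.\,II, Lemma 2.7 and Theorem 2.8]{M2}. In particular, $\oM$ is smooth over $K$.

\subsection{}
We use Cartier's theorem in the following form \cite[Theorem 5.1]{Kat}. On a smooth $k$-scheme, a vector bundle with an integrable connection of zero $p$-curvature is the pull-back of a vector bundle by the relative Frobenius morphism, with its canonical connection.

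\begin{lemma}\label{charts}
If $\mcP$ is dormant, then $X$ has an atlas on each chart of which $\mcP$ has a normal frame with potential $0$.
\end{lemma}

\begin{proof}
It suffices to find one such chart containing a given finite set $Z$ of closed points. Indeed, we may then take any such chart as $U_0$, and take $Z=X\setminus U_0$ to obtain $U_1$.

Vector bundles on a curve are trivial near any finite set of points, and hence so are torsors under $B=\mathbb{G}_a\rtimes\mathbb{G}_m$. Choose a frame near $Z$, and regard $d+M$ as a connection on $\mcO^{\oplus2}$. Its $p$-curvature is traceless because $M$ is, and scalar because $\mcP$ is dormant. As $p\ne2$, it is zero. By Cartier's theorem there is a horizontal basis near $Z$.

In that basis, the line defining $\mcP_B$ is spanned by a nowhere vanishing vector $(y_1,y_2)$. Since $k$ is infinite, after a constant change of basis $y_1$ is a unit near $Z$. Put $x=y_2/y_1$. The vectors $s_1=(1,x)$ and $s_2=(0,1)$ give a frame of $\mcP_B$, and
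\[
\nabla s_1=s_2\,dx,\qquad\nabla s_2=0 .
\]
Thus $\nabla=d+f\,dx$ in this frame. Finally, $dx$ vanishes nowhere because $\mcP$ is indigenous.
\end{proof}

\section{Comparison of Symplectic Structures}

We can now write down the two forms and state the theorem.

\subsection{}
The $2$-form $\omega^\PGL$ on $\mfS_{g,K}$ pairs two tangent vectors by taking the cup product of their de Rham classes, contracting with the form $\tr(ab)$, and applying the trace map \cite[\S4.1]{W1}. On the cocycles of \S\ref{cocycle}, with the usual \v{C}ech sign rule, this reads
\begin{equation}\label{goldman}
\omega^\PGL\bigl((a;b_0,b_1),(a';b'_0,b'_1)\bigr)=\int\tr(a\,b'_1-a'\,b_0).
\end{equation}
We write $\omega_\mcP\in\bigwedge^2\Omega_{k/K}$ for the pull-back of $\omega^\PGL$ by a $k$-point $(X,\mcP)$.

\subsection{}
Let $\oT$ be the cotangent bundle of $\oM$, with its canonical symplectic form $\omega^\can_\circledcirc$. Since $\oM$ is \'etale over $\mfM_{g,K}$, this stack classifies triples $(X,\mcP,A)$, where $(X,\mcP)$ is an ordinary dormant curve and $A$ is a quadratic differential. Its Liouville form is given by \eqref{liouville}.

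The stack $\oS=\mfS_{g,K}\times_{\mfM_{g,K}}\oM$ classifies triples $(X,\mcP,\mcQ)$, where $(X,\mcP)$ is as before and $\mcQ$ is any indigenous bundle on $X$. The form $\omega^\PGL_\circledcirc$ is the pull-back of $\omega^\PGL$ by $(X,\mcP,\mcQ)\mapsto(X,\mcQ)$. The torsor structure gives an isomorphism
\[
\Psi_{g,K}\colon\oT\xrightarrow{\ \sim\ }\oS,\qquad (X,\mcP,A)\longmapsto(X,\mcP,\mcP+A).
\]

\begin{thm}\label{main}
We have $\Psi_{g,K}^*(\omega^\PGL_\circledcirc)=\omega^\can_\circledcirc$.
\end{thm}

Restricting to the zero section, one finds that the dormant section of $\oS$ is Lagrangian.

\begin{rema}
In \cite[\S1.5]{W1}, the trace map may be any trivialization of the first cohomology of $\Omega$ over $\mfM_{g,\mathbb{Z}[1/2]}$. This gives nothing more general. Such a trivialization differs from ours by a global unit. That unit is constant, since the mapping class group has finite abelianization \cite{Mu} and an algebraic unit with a holomorphic logarithm is constant. A constant factor rescales \eqref{liouville} and \eqref{goldman} alike, so it does not affect the identity \eqref{goal} below.
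\end{rema}

\section{Proof of Theorem A}

\subsection{}
The smooth stack $\oT$ has an \'etale cover by schemes $T$ as in \S\ref{fields}. For each of them, the resulting $k$-point of $\oT$ is a triple $(X,\mcP,A)$. The two sides of Theorem \ref{main} pull back to $\omega_{\mcP+A}$ and $d\lambda_A$. It is therefore enough to show that
\begin{equation}\label{goal}
\omega_{\mcP+A}(\partial,\partial')=d\lambda_A(\partial,\partial')
\end{equation}
for any two commuting $K$-derivations $\partial,\partial'$ of $k$.

Fix $\partial,\partial'$. Given an atlas and functions $h_i\in\mcO(U_i)$, use the notation of \S\ref{lifts} to define
\[
R(h_0,h_1)=\int\Bigl(\theta'(x_0)\,D_0(h_0)\,dx_0-\theta(x_1)\,D'_1(h_1)\,dx_1\Bigr).
\]
We express both sides of \eqref{goal} in terms of $R$.

\subsection{}
We start with the cup product.

\begin{prop}\label{cup}
If an indigenous bundle $\mcQ$ has normal frames with potentials $q_0,q_1$ on the two charts, then $\omega_\mcQ(\partial,\partial')=R(q_0,q_1)$.
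\end{prop}

\begin{proof}
The tangent vector determined by $\partial$ is the base change of $(X,\mcQ)$ along $k\to k[\epsilon]/(\epsilon^2)$, $c\mapsto c+\epsilon\,\partial c$. Trivialize it over $U_i$ by the map $h\mapsto h+\epsilon D_ih$ on functions, together with the normal frame. The vector field of \S\ref{cocycle} is then $\theta=D_1-D_0$. Since $D_ix_i=0$, the deformed connection on $U_i$ is $d+\bigl(f-(q_i+\epsilon D_iq_i)e\bigr)dx_i$. So, in the $i$-th frame,
\[
b_i=-D_i(q_i)\,e\,dx_i,\qquad a=\nabla_\theta-\widetilde\theta=\theta(x_i)\,f+(\text{upper triangular}).
\]
The same formulas hold for $\partial'$. Now $\tr(fe)=1$, and $\tr(\beta e)=0$ for upper triangular $\beta$. Using the frame on $U_1$ for the first trace and the frame on $U_0$ for the second, we get
\[
\tr(a\,b'_1)=-\theta(x_1)\,D'_1(q_1)\,dx_1,\qquad \tr(a'\,b_0)=-\theta'(x_0)\,D_0(q_0)\,dx_0 .
\]
Substitute these in \eqref{goldman}.
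\end{proof}

\subsection{}
Next we differentiate the Liouville form.

\begin{prop}\label{dliouville}
If $A=A_i\,dx_i^2$ on $U_i$, then $d\lambda_A(\partial,\partial')=R(A_0,A_1)$.
\end{prop}

\begin{proof}
The derivation $\xi=[D_0,D'_1]$ restricts to $[\partial,\partial']=0$ on $k$, so it is a vector field on $W$. As $D_0$ and $D'_0$ kill $x_0$, while $D_1$ and $D'_1$ kill $x_1$, we have
\[
D_0\bigl(\theta'(x_0)\bigr)=D_0D'_1x_0=\xi(x_0),\qquad
D'_1\bigl(\theta(x_1)\bigr)=-D'_1D_0x_1=\xi(x_1).
\]
Apply Lemma \ref{diff} to $\lambda_A(\partial')$ in the coordinate $x_0$, and to $\lambda_A(\partial)$ in the coordinate $x_1$. By \eqref{contract},
\begin{align*}
\partial\bigl(\lambda_A(\partial')\bigr)&=\partial\int A_0\,\theta'(x_0)\,dx_0=\int\theta'(x_0)\,D_0(A_0)\,dx_0+\int\langle\xi,A\rangle,\\
\partial'\bigl(\lambda_A(\partial)\bigr)&=\partial'\int A_1\,\theta(x_1)\,dx_1=\int\theta(x_1)\,D'_1(A_1)\,dx_1+\int\langle\xi,A\rangle .
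\end{align*}
The difference of the left sides is $d\lambda_A(\partial,\partial')$, since $\partial$ and $\partial'$ commute. The difference of the right sides is $R(A_0,A_1)$.
\end{proof}

\subsection{}
Take the atlas given by Lemma \ref{charts} for the dormant bundle $\mcP$. By \eqref{translate}, the bundle $\mcP+A$ has normal frames with potentials $A_0$ and $A_1$. Propositions \ref{cup} and \ref{dliouville} now give
\[
\omega_{\mcP+A}(\partial,\partial')=R(A_0,A_1)=d\lambda_A(\partial,\partial').
\]
This is \eqref{goal}, and Theorem A follows. \qed

\section{Appendix: Application to Arbitrary Indigenous Bundles}

\subsection{}
Only Lemma \ref{charts} used positive characteristic. The rest of the calculation gives an algebraic proof of the translation formula that \cite[\S5.1]{W1} derives from Teichm\"uller theory.

\begin{prop}
Let $K$ be any field of characteristic $\ne2$, and let $k$ be as in \S\ref{fields}. For every indigenous bundle $\mcP$ and every quadratic differential $A$ on $X/k$, we have $\omega_{\mcP+A}=\omega_\mcP+d\lambda_A$.
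\end{prop}

\begin{proof}
Choose an atlas on whose charts $\mcP_B$ is trivial. On each chart, a diagonal change of frame makes the lower left entry of $M$ equal to $dx_i$, and a unipotent one then removes the diagonal of $M$. So $\mcP$ has normal frames, with potentials $q_0,q_1$ say. Since $R$ is additive, \eqref{translate} and Propositions \ref{cup} and \ref{dliouville} give
\[
\omega_{\mcP+A}(\partial,\partial')=R(q_0+A_0,\,q_1+A_1)=\omega_\mcP(\partial,\partial')+d\lambda_A(\partial,\partial')
\]
for all commuting $\partial,\partial'$.
\end{proof}

\end{document}
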